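# A short counting proof of the Cha–Orr theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cha and Orr proved that acyclicity over $R\Gamma$ implies $L^2$-acyclicity over $G$, when $G$ is amenable and $G\to\Gamma$ has kernel in Strebel's class $D(R)$. We give a one-page proof of the full statement. It lifts one basis and counts its translates in a Følner set. It needs neither Lück's dimension-flatness theorem, nor a lifted chain contraction, nor $L^2$-equivalences.

## 1. The theorem and what is new

Throughout, $R$ is a commutative ring with $1\ne0$, and modules are right modules. A group $K$ lies in *Strebel's class* $D(R)$ [St] if a map $f$ of projective $RK$-modules is injective whenever $f\otimes_{RK}R$ is injective. We write $\mathcal N=\mathcal NG$ for the von Neumann algebra of a group $G$, and $\dim$ for the $L^2$-dimension of $\mathcal N$-modules.

The following is the main theorem of [CO]. Numbers refer to the arXiv version of that paper.

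**Theorem 1** (Cha–Orr [CO, Theorem 6.6]). *Let $G$ be an amenable group and $G\to\Gamma$ a homomorphism whose kernel $K$ lies in $D(R)$. Let $C_*$ be a bounded below chain complex over $\mathbb ZG$, with $C_i$ finitely generated and free for $i\le n$. If $H_i(C_*\otimes_{\mathbb ZG}R\Gamma)=0$ for $i\le n$, then*
$$\dim H_i(C_*\otimes_{\mathbb ZG}\mathcal N)=0\qquad\text{for } i\le n.$$

It implies that $L^2$-Betti numbers and $L^2$-signature defects are homology cobordism invariants. We include that deduction in Section 4.

### Previous work

Cochran, Orr and Teichner [COT] treated poly-torsion-free-abelian groups using skew fields. The simplest proof of the full theorem that I know in the literature is still the original one. It has four steps.

1. Following Vogel [V], lift a partial chain contraction of $C_*\otimes R\Gamma$ to maps $D$ on $C_*$, and form $\phi=\partial D+D\partial$.
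2. Use $D(R)$ to show that $\phi$ is injective over $RG$, and transfer injectivity to $\mathbb ZG$ and $\mathbb CG$.
3. Deduce that $\phi\otimes\mathcal N$ is an $L^2$-equivalence, meaning that its kernel and cokernel have dimension zero [CO, Lemma 6.4]. This rests on Lück's theorem that $\dim\operatorname{Tor}^{\mathbb CG}_p(M,\mathcal N)=0$ for amenable $G$, all $M$ and all $p>0$ [L, Theorem 6.37].
4. Show that $\phi$ induces an $L^2$-equivalence on homology [CO, Lemma 6.5], where it is also the zero map.

Building on [CO], Cha [Ch, Theorem 3.11] bounded $L^2$-Betti numbers by $R$-Betti numbers when $\Gamma$ is trivial and $R$ is $\mathbb Q$ or $\mathbb Z/p$. One could replace Lück's theorem in step 3 by a matrix version of Elek's theorem on zero divisors [El]. That would still leave steps 1, 2 and 4.

### The new proof

What is new here is the proof, which rests on two observations.

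* Let $B_j=\partial C_{j+1}$. Over $R\Gamma$, the sum $B_i\oplus B_{i-1}$ spans a free module of the same rank as $C_i$. The theorem therefore reduces to a lower bound for the dimension of one submodule of a free module. This removes steps 1 and 4.
* That bound follows by estimating the rank of one finitely generated abelian group, from below over $R$ and from above over $\mathbb C$. This replaces step 3 and the change of coefficients in step 2.

The proof also treats all $R$ at once. The lift in step 1 need not exist as stated when $\mathbb ZG\to R\Gamma$ is not onto. For example, the rational contraction of $\mathbb Z\xrightarrow{2}\mathbb Z$ does not lift, so denominators must be cleared first. We lift only along a surjection $RG\to R\Gamma$, where this issue does not arise.

The tools are classical. The trace estimate below goes back to Cheeger and Gromov [CG], and I follow the form used by Eckmann [Ec] and Elek [El]. Strebel's condition is used to compare ranks in [COT], [CH] and [Ch]. No result of these papers is assumed in the proof.

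## 2. Standard facts

**Amenability.** We use Følner's characterization [F]: for each finite $S\subset G$ and each $\varepsilon>0$, there is a nonempty finite $F\subset G$ with $|SF|\le(1+\varepsilon)|F|$.

**Dimension** (see [L, Chapter 6]). Matrices over $\mathcal N$ are the bounded operators between the spaces $\ell^2(G)^d$ that commute with right translation. Matrices over $\mathbb ZG$ act by left multiplication. If $e_1,\dots,e_d$ is the standard basis of $(\mathbb ZG)^d$, the vectors $e_jg$ form an orthonormal basis of $\ell^2(G)^d$.

The function $\dim$ is nonnegative and additive on short exact sequences. For an orthogonal projection $P\in M_d(\mathcal N)$, by definition,
$$\dim P\mathcal N^d=\operatorname{tr}_GP:=\sum_{j=1}^d\langle Pe_j,e_j\rangle .$$
If $A$ is a $d\times r$ matrix over $\mathcal N$ and $P$ is the projection onto the closure of its range, then
$$\dim A\mathcal N^r=\operatorname{tr}_GP. \tag{1}$$
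Indeed, the polar decomposition $A=U|A|$ has $\ker U=\ker A$ and $UU^*=P$, so $A\mathcal N^r\cong U\mathcal N^r=P\mathcal N^d$.

**Linear algebra.** *An $R$-module generated by $r$ elements contains at most $r$ linearly independent elements.*

Here is the usual proof for a general commutative ring. It suffices to find a nonzero vector in the kernel of any $r\times(r+1)$ matrix $X$. Take a largest square submatrix with nonzero determinant, of size $t$ say, where the empty determinant is $1$. Adjoin one more column. The signed maximal minors of this $t\times(t+1)$ block, padded with zeros, form a vector $v\neq0$. Each entry of $Xv$ is, up to sign, a minor of $X$ of size $t+1$ or a determinant with a repeated row. Hence $Xv=0$.

## 3. The proof

Let $R,G,\Gamma,K$ be as in Theorem 1. The group ring of the image of $G$ is a direct summand of $R\Gamma$ as a left $\mathbb ZG$-module. So we may assume that $G\to\Gamma$ is onto.

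For a submodule $L\subset(\mathbb ZG)^d$, let $L\mathcal N\subset\mathcal N^d$ be the $\mathcal N$-module it generates. Let $\overline L\subset(R\Gamma)^d$ be the $R$-span of its image. This is an $R\Gamma$-submodule, since $G\to\Gamma$ is onto.

**Lemma 2.** *If $\overline L$ contains a free $R\Gamma$-module of finite rank $m$, then $\dim L\mathcal N\ge m$.*

*Proof.* **Lift a basis.** Write a basis $\bar y_1,\dots,\bar y_m$ of the free module as $R$-linear combinations of the images of finitely many elements $x_1,\dots,x_s\in L$. The same combinations define $y_1,\dots,y_m\in(RG)^d$. The $RG$-linear map
$$f\colon(RG)^m\to(RG)^d,\qquad e_j\mapsto y_j,$$
is a map of free $RK$-modules. The map $f\otimes_{RK}R$ is the injection $(R\Gamma)^m\to(R\Gamma)^d$ given by $e_j\mapsto\bar y_j$. Since $K\in D(R)$, the map $f$ is injective. In other words, the translates $y_jg$, for $1\le j\le m$ and $g\in G$, are $R$-linearly independent.

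**Count over $R$.** Let $S\subset G$ be a finite set containing the supports of $x_1,\dots,x_s$, and let $F\subset G$ be finite and nonempty. The elements of $L$ supported in $SF$ form a free abelian group $\Lambda$ of finite rank $r$. For $g\in F$, every $x_tg$ lies in $\Lambda$. So the $R$-span of the image of $\Lambda$ in $(RG)^d$ contains the $m|F|$ independent vectors $y_jg$ with $g\in F$. This span has $r$ generators, and therefore
$$m|F|\le r. \tag{2}$$

**Count over $\mathbb C$.** Let $A$ be the $d\times r$ matrix over $\mathbb ZG$ whose columns are a basis of $\Lambda$. Let $P$ be the orthogonal projection onto the closure of its range in $\ell^2(G)^d$.

The compression of $P$ to the finite-dimensional space $\ell^2(SF)^d$ is positive semidefinite. It fixes the $r$ columns of $A$, which are independent integer vectors and hence independent over $\mathbb C$. So its ordinary trace is at least $r$. That trace equals $|SF|\operatorname{tr}_GP$, because $\langle P(e_jg),e_jg\rangle$ does not depend on $g$. By (1) and the inclusion $A\mathcal N^r\subset L\mathcal N$,
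$$r\le|SF|\operatorname{tr}_GP\le|SF|\dim L\mathcal N. \tag{3}$$

Now choose $F$ with $|SF|\le(1+\varepsilon)|F|$. Then (2) and (3) give $m\le(1+\varepsilon)\dim L\mathcal N$. Let $\varepsilon\to0$. ∎

*Proof of Theorem 1.* For $j\le n$, put $B_j=\partial C_{j+1}\subset C_j$. Then $\overline B_j$ and $B_j\mathcal N$ are the modules of $j$-boundaries of $\overline C_*=C_*\otimes_{\mathbb ZG} R\Gamma$ and of $C_*\otimes_{\mathbb ZG}\mathcal N$, respectively. By hypothesis, the sequences
$$0\to\overline B_j\to\overline C_j\to\overline B_{j-1}\to0\qquad(j\le n)$$
are exact. They split, by induction from the bottom degree: if $\overline B_{j-1}$ is projective, then the sequence splits and $\overline B_j$ is projective.

Fix $i\le n$. Let $c$ be the rank of $C_i$, and put
$$L=B_i\oplus B_{i-1}\subset C_i\oplus C_{i-1}.$$
Additivity of dimension gives
$$\dim H_i(C_*\otimes_{\mathbb ZG}\mathcal N)=c-\dim B_{i-1}\mathcal N-\dim B_i\mathcal N=c-\dim L\mathcal N. \tag{4}$$
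The module $\overline L=\overline B_i\oplus\overline B_{i-1}\cong\overline C_i$ is free of rank $c$. So $\dim L\mathcal N\ge c$ by Lemma 2, and (4) is zero. ∎

Lemma 2 does not require $L$ to be finitely generated. In particular, nothing was assumed about $C_{n+1}$.

## 4. Consequences

The first consequence is the geometric form of the theorem, [CO, Theorem 7.1]. The deduction is that of Cha and Orr.

Recall that $b_i^{(2)}(M,\phi)=\dim H_i(M;\mathcal N)$. If $W$ is an oriented $4k$-dimensional cobordism over $G$ with $\partial W=M\sqcup-M'$, the signature defects satisfy
$$\rho^{(2)}(M,\phi)-\rho^{(2)}(M',\phi')=\operatorname{sign}^{(2)}W-\operatorname{sign}W .$$

**Corollary 3.** *Let $R$ and $G\to\Gamma$ be as in Theorem 1. Let $W$ be a compact cobordism between closed manifolds $M$ and $M'$, and let $\pi_1W\to G$ restrict to $\phi$ and $\phi'$. Suppose that $H_*(W,M;R\Gamma)=0=H_*(W,M';R\Gamma)$. Then $b_i^{(2)}(M,\phi)=b_i^{(2)}(M',\phi')$ for all $i$. If $W$ is an oriented cobordism of dimension $4k$, then also $\rho^{(2)}(M,\phi)=\rho^{(2)}(M',\phi')$.*

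*Proof.* The pairs $(W,M)$ and $(W,M')$ have the homotopy type of finite CW pairs. By Theorem 1, their homology with coefficients in $\mathcal N$ has dimension zero. The long exact sequences show that $M$, $W$ and $M'$ have the same $L^2$-Betti numbers.

The complex $C_*(W,M;R\Gamma)$ is bounded, free and acyclic, hence split exact. It therefore stays acyclic after applying $\otimes_{R\Gamma}R$, so $H_*(W,M;R)=0$. Theorem 1 for the trivial group now gives $H_*(W,M;\mathbb C)=0$.

With coefficients in either $\mathcal N$ or $\mathbb C$, the image of $H_{2k}(M)$ lies in the radical of the intersection form on $H_{2k}(W)$. The quotient by this image embeds in $H_{2k}(W,M)$, which has dimension zero. So both signatures of $W$ vanish. ∎

Lemma 2 also bounds Betti numbers when the homology does not vanish. For trivial $\Gamma$ and $R=\mathbb Q$ or $\mathbb Z/p$, the next statement recovers Cha's inequality [Ch, Theorem 3.11(1)] for complexes of finitely generated free modules.

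**Corollary 4.** *Let $R$ and $G\to\Gamma$ be as in Theorem 1, and suppose that $R\Gamma$ is a subring of a skew field $\mathbb D$. If $C_*$ is a chain complex over $\mathbb ZG$ with $C_i$ and $C_{i-1}$ finitely generated and free, then*
$$\dim H_i(C_*\otimes_{\mathbb ZG}\mathcal N)\le\dim_{\mathbb D}H_i(C_*\otimes_{\mathbb ZG}\mathbb D).$$

*Proof.* Replace $\Gamma$ by the image of $G$, and take $L$ and $c$ as in (4), an identity that does not use acyclicity. The right side of the inequality is $c-m$, where $m$ is the dimension of the $\mathbb D$-span of $\overline L$. The module $\overline L$ contains a $\mathbb D$-basis of this span, and that basis is independent over $R\Gamma$. Apply Lemma 2 and (4). ∎

## References

[CG] J. Cheeger and M. Gromov, *$L_2$-cohomology and group cohomology*, Topology 25 (1986), 189–215.

[Ch] J. C. Cha, *Amenable $L^2$-theoretic methods and knot concordance*, Int. Math. Res. Not. (2014), 4768–4803; arXiv:1010.1058.

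[CH] T. D. Cochran and S. Harvey, *Homology and derived series of groups*, Geom. Topol. 9 (2005), 2159–2191.

[CO] J. C. Cha and K. E. Orr, *$L^2$-signatures, homology localization, and amenable groups*, Comm. Pure Appl. Math. 65 (2012), 790–832; arXiv:0910.3700.

[COT] T. D. Cochran, K. E. Orr and P. Teichner, *Knot concordance, Whitney towers and $L^2$-signatures*, Ann. of Math. 157 (2003), 433–519.

[Ec] B. Eckmann, *Approximating $\ell_2$-Betti numbers of an amenable covering by ordinary Betti numbers*, Comment. Math. Helv. 74 (1999), 150–155.

[El] G. Elek, *On the analytic zero divisor conjecture of Linnell*, Bull. London Math. Soc. 35 (2003), 236–238; arXiv:math/0111180.

[F] E. Følner, *On groups with full Banach mean value*, Math. Scand. 3 (1955), 243–254.

[L] W. Lück, *$L^2$-Invariants: Theory and Applications to Geometry and $K$-Theory*, Springer, 2002.

[St] R. Strebel, *Homological methods applied to the derived series of groups*, Comment. Math. Helv. 49 (1974), 302–332.

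[V] P. Vogel, *On the obstruction group in homology surgery*, Publ. Math. IHÉS 55 (1982), 165–206.
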